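\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\newenvironment{proof}
{\par\smallskip\noindent{\bf Proof.}\quad}{\hfill\rule{2mm}{3mm}\par\medskip}

\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\R}{{\mathcal R}}

\title{Five independent monotone paths in oriented matroid programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The digraph of a linear program over a $d$-polytope contains $d$ independent monotone paths from its source to its sink. Morris showed that this Holt-Klee property extends to oriented matroid programs of rank $d+1$ when $d\le 4$, and left $d=5$ open. We prove that every oriented matroid program of rank $d+1$ has $\min(d,5)$ independent monotone paths. Thus the Holt-Klee property holds for $d=5$. It also holds, in every dimension, for programs with at most $d+5$ constraints. The bound $\min(d,5)$ applies to P-oriented matroid complementarity problems as well.
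\end{abstract}

\section{Introduction}

Let $K$ be a digraph with one source and one sink. A directed path in $K$ is called {\it monotone}. Monotone paths from the source to the sink are {\it independent} if no two of them share an intermediate vertex. Balinski \cite{Bal} proved that the graph of a $d$-polytope is $d$-connected, and Holt and Klee \cite{HK} found the directed version.

\begin{theorem}
Orient the graph of a $d$-polytope by a linear function that is constant on no edge. The resulting digraph has $d$ independent monotone paths from source to sink.
\end{theorem}

An oriented matroid program of rank $d+1$ also has a digraph with one source and one sink, although this digraph may contain directed cycles. The program has the {\it Holt-Klee property} if its digraph has $d$ independent monotone paths from source to sink. Fukuda, Moriyama and Okamoto \cite{FMO} asked whether every program has the property, and verified it by computer in rank 4 on 8 elements. Morris \cite{Mor} proved it for $d\le 4$ and any number of elements. For $d\ge 5$ his results require an extension property of the oriented matroid, and his paper closes with the open case $d=5$. We settle that case, and obtain a bound that holds without further hypotheses in all ranks.

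\begin{theorem}\label{main}
The digraph of an oriented matroid program of rank $d+1$ has $\min(d,5)$ independent monotone paths from source to sink. In particular, every program of rank $6$ has the Holt-Klee property.
\end{theorem}

Sections \ref{few} and \ref{cubes} give consequences for programs with few constraints and for orientations of cubes. We do not settle the question of \cite{FMO} for $d\ge 6$. Section \ref{open} says where the argument stops.

For a polytope one can argue as follows (compare \cite{GMR}). Project the normal fan along the objective vector. Each vertex other than the source and the sink gives a pointed cone in $\mathbb{R}^{d-1}$. The vertices whose cones contain a given generic ray form a monotone path. Since $d-1$ pointed cones cannot cover $\mathbb{R}^{d-1}$, some such path avoids any $d-1$ given vertices. Morris obtains the ray as an extension of an oriented matroid of rank $d-1$, using the adjoints that exist in rank at most 3. In rank 4 this tool is lost: Richter-Gebert \cite{RG} showed that even two prescribed cocircuits need not lie on a common extension.

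Our proof does not look for such a ray. From four vertices that meet all monotone paths we form a cycle in the complex of acyclic sets, and we show that it is not a boundary. We then move the cycle into a subcomplex that has no homology in its dimension. Most faces of the cycle already lie in this subcomplex. One family of exceptions is exchanged for other faces, and a counting argument in a two-dimensional slice deals with the rest. Only lexicographic extensions are needed.

The paths of Section \ref{paths} are those of \cite{Mor}, which come from Santos \cite{S}. Counting the simplices that contain a generic extension is a standard device in the theory of triangulations \cite{S}. The complex of acyclic sets is due to Edelman \cite{Ed}; see also \cite{ERW}. Lemma \ref{leray} is an elementary case of the bound of Kalai and Meshulam \cite{KaMe} for unions of Leray complexes.

\section{Oriented Matroids}

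Our notation is that of \cite{OM}. The positive and negative parts of a sign vector $X$ are $X_+$ and $X_-$, and $X\circ Y$ denotes composition. We use covector elimination and the orthogonality of vectors and covectors freely. If $J$ is a set of elements, the vectors supported in $J$ are the covectors of an oriented matroid on $J$ of rank $|J|-\mathrm{rank}(J)$. A {\it tope} is a covector of maximal support. An element is in {\it general position} if every circuit containing it is spanning. We need four standard facts.

\begin{description}
\item[(O1)] \cite[Section 7.2]{OM} An ordered base $(e_1,\ldots,e_d)$ and signs $\epsilon_1,\ldots,\epsilon_d$ define a {\it lexicographic extension} $h=[e_1^{\epsilon_1},\ldots,e_d^{\epsilon_d}]$, which is in general position. For a nonzero covector $Y$, put $Y_h=\epsilon_iY_{e_i}$, where $i$ is least with $Y_{e_i}\ne0$. With this added entry, $Y$ is a covector of the extension. We omit the signs when all are $+$. In that case there is a circuit with positive part $\{e_1,\ldots,e_d\}$ and negative part $\{h\}$.

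\item[(O2)] \cite[Section 4.2]{OM} Any two topes are joined by a {\it gallery}: a sequence of topes in which consecutive ones differ on a single parallel class and no element changes sign twice.

\item[(O3)] \cite[Section 4.3]{OM} A tope $X$ of a uniform oriented matroid of rank 3 is a polygon. Its {\it sides} are the elements, and its {\it corners} the pairs of elements, on which $X$ can be set to zero to give a covector. If $X'\neq\pm X$ is another tope, the sides of $X$ on which $X'$ and $X$ differ form a nonempty proper arc of the polygon.

\item[(O4)] A set is {\it acyclic} if some covector is positive on it. In rank $k$, the simplicial complex of acyclic sets has $(k-1)$-st homology of dimension at most one \cite{Ed,ERW}. Indeed, it is the nerve of the open positive sides in a pseudosphere representation. Their nonempty intersections are contractible, so the complex has the homotopy type of an open subset of $S^{k-1}$.
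\end{description}

All chains and homology groups have coefficients in $\mathbb{F}_2$, and we identify a chain with its set of faces. The full simplex on a set $E$ is written $2^E$.

\section{Oriented matroid programming}

\subsection{The digraph}

Let $\M$ be an oriented matroid of rank $d+1$ on $[n]\cup\{f,g\}$, with objective element $f$ and right hand side element $g$. We adopt the assumptions of \cite{Mor}: $\M\backslash f$ is acyclic of rank $d+1$, each of its nonnegative cocircuits is positive at $g$, and $f$ is in general position. The last assumption costs nothing when all edges are oriented, since a lexicographic perturbation of $f$ then leaves the digraph unchanged. Put
\[
\N=\M/g,\qquad \Q=\N/f .
\]
These have ranks $d$ and $d-1$. The covectors of $\Q$ are the covectors $Y$ of $\N$ with $Y_f=0$.

The {\it faces} of the program are the nonnegative covectors of $\M\backslash f$. A {\it node} is the zero set $v\subseteq[n]$ of a nonnegative cocircuit. Nodes $u$ and $v$ are adjacent if $u\cap v$ has rank $d-1$. The arc goes from $u$ to $v$ if the cocircuit of $\N$ vanishing on $u\cap v$ has the same sign at $f$ as on $u\backslash v$. This defines the digraph $K_f$. By the fundamental theorem of oriented matroid programming \cite[10.1.13]{OM}, it has a unique source $s$ and a unique sink $t$, and so does its restriction to each face.

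\begin{lemma}\label{sep}
(a) Every node is spanning and acyclic in $\N$.

(b) For distinct nodes $u,v$ there is a covector $W^{uv}$ of $\N$ that is negative on $u\backslash v$, zero on $u\cap v$, positive on $v\backslash u$, and nonzero at $f$.
\end{lemma}

\begin{proof}
Let $Y^v$ be the cocircuit of $\M$ with zero set $v$ and $Y^v_g=+$. The set $v$ spans a hyperplane of $\M$ missing $g$, so it spans $\N$. Eliminating $g$ between $-Y^v$ and a covector positive on $[n]\cup\{g\}$ gives a covector of $\N$ positive on $v$.

Eliminating $g$ between $Y^u$ and $-Y^v$ gives a covector with the required signs on $u\cup v$. In particular $u\cap v$ does not span $\N$. As $f$ is in general position, some covector of $\N$ vanishes on $u\cap v$ but not at $f$. Compose the first covector with this one.
\end{proof}

Fix these covectors, with $W^{vu}=-W^{uv}$, and write
\[
u\prec v\quad\mbox{if}\quad W^{uv}_f=-.
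\]
Exactly one of $u\prec v$ and $v\prec u$ holds. The relation contains the arcs of $K_f$, but it need not be transitive.

\begin{lemma}\label{level}
If $\tau$ is a node other than $s$ and $t$, or the intersection of two distinct nodes, then some tope of $\Q$ is positive on $\tau$.
\end{lemma}

\begin{proof}
Let $U$ be a covector of $\N$ positive on $\tau$. If $\tau=v$ has in-neighbor $u$ and out-neighbor $u'$, consider $W^{uv}\circ U$ and $W^{u'v}\circ U$. If $\tau=u\cap v$, consider $W^{uv}\circ U$ and $W^{vu}\circ U$. In each case both covectors are positive on $\tau$, and they have opposite signs at $f$. Eliminate $f$, and compose the result with a tope of $\Q$.
\end{proof}

\subsection{Cells, walls and ridges}

Degenerate nodes are handled by the usual perturbation of the right hand side. In the dual of $\M$, replace $g$ by a lexicographic extension $[g,\ldots]$, again named $g$, and dualize back to obtain $\M'$. Then $\M'/g=\N$. The chirotope of $\M'$ agrees with that of $\M$ wherever the latter is nonzero, and each cocircuit of $\M'$ containing $g$ has exactly $d$ zeros. So $\M'$ is an acyclic, bounded, nondegenerate program in which all edges are oriented.

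We call the nodes of $\M'$ {\it cells}, and denote its digraph by $K'$. A {\it wall} is a $(d-1)$-subset of a cell, and a {\it ridge} is a $(d-2)$-subset.

\begin{lemma}\label{cells}
(a) Each cell is a base of $\N$ and lies in exactly one node.

(b) Distinct cells $\sigma,\sigma'$ have a covector $W^{\sigma\sigma'}$ as in Lemma \ref{sep}(b).

(c) Each wall lies in exactly two cells, and $K'$ has a unique source and a unique sink. The cells containing a given ridge form a polygon with a unique source and a unique sink.
\end{lemma}

\begin{proof}
Take the cocircuits of $\M$ and of $\M'$ that vanish on a cell $\sigma$ and are positive at $g$. They agree wherever the first is nonzero, so the first is nonnegative on $[n]$ and $\sigma$ lies in a node. That node is unique because the intersection of two nodes does not span. Parts (b) and (c) are the facts above, applied to the nondegenerate program $\M'$.
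\end{proof}

We identify walls with arcs of $K'$, and speak of the in-walls and out-walls of a cell. For a cell $\sigma$, let $C^\sigma$ be the circuit of $\N$ with support $\sigma\cup\{f\}$ and $C^\sigma_f=-$. By orthogonality,
\begin{equation}\label{out}
\sigma\backslash e \mbox{ is an out-wall of }\sigma\quad\Longleftrightarrow\quad C^\sigma_e=+ .
\end{equation}
If $\sigma$ is the source of $K'$ and lies in the node $v$, then orthogonality with $C^\sigma$ gives $v\prec u$ for all other nodes $u$, so $v=s$. Likewise the sink of $K'$ lies in $t$. An arc of $K'$ between cells in distinct nodes $u,v$ is oriented by the cocircuit $W^{uv}$, so it yields an arc of $K_f$ with the same direction. Thus a monotone path in $K'$ yields a monotone walk in $K_f$.

\section{The path of a lexicographic extension}\label{paths}

From now on $d\ge 2$, and an {\it extension} means a lexicographic extension of $\N$ by a base in $[n]$. An extension $h$ {\it pierces} a set $\tau\subseteq[n]$ if there is a vector $X$ of $\N\cup h$ that is positive on $\tau$, zero on $[n]\backslash\tau$ and negative at $h$. The entry $X_f$ is unrestricted. A pierced set spans $\Q$, because $h$ is in general position. By orthogonality,
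\begin{equation}\label{pierce}
\mbox{if $h$ pierces $\tau$, and $Y$ is a covector of $\Q$ positive on $\tau$, then } Y_h=+ .
\end{equation}

\begin{lemma}\label{segment}
Let $\sigma\subseteq[n]$ have $d$ elements, and suppose that $h$ pierces $\sigma$ or one of its $(d-1)$-subsets. Let $\pm C$ be the circuit of $\Q$ supported in $\sigma$. Then $h$ pierces $\sigma$. For each nonzero sign occurring in $C$ there is exactly one $e$ of that sign such that $h$ pierces $\sigma\backslash e$. No other $(d-1)$-subset of $\sigma$ is pierced.
\end{lemma}

\begin{proof}
The vectors of $(\N\cup h)/f$ supported in $\sigma\cup\{h\}$ are the covectors of an oriented matroid of rank 2. Those with $X_h=-$ form an open half circle from $-C$ to $C$. Along it, each entry in the support of $C$ passes once from $-C_e$ to $C_e$, and the other entries are constant. By general position, no two entries vanish together. The vectors that are nonnegative on $\sigma$ therefore form an interval with nonempty interior. If $C$ has a positive entry, the interval begins where one such entry vanishes. If $C$ has a negative entry, the interval ends where one such entry vanishes.
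\end{proof}

The path in the next proposition is the one constructed in \cite[Section 4]{Mor}. We need to know also that nothing else is pierced, and that the path respects $\prec$.

\begin{proposition}\label{path}
The cells and walls pierced by $h$ are exactly those of a monotone path $\Pi(h)$ from the source of $K'$ to its sink. If $\sigma$ precedes $\sigma'$ on $\Pi(h)$, then $W^{\sigma\sigma'}_f=-$. If, moreover, $\sigma$ and $\sigma'$ lie in distinct nodes $u$ and $v$ respectively, then $u\prec v$.
\end{proposition}

\begin{proof}
The source cell $\sigma$ is pierced: compose $C^\sigma$ with the circuit in $\sigma\cup\{h\}$ that is negative at $h$. By Lemma \ref{segment} and (\ref{out}), both cells of a pierced wall are pierced. Each pierced cell other than the source has exactly one pierced in-wall, and each one other than the sink has exactly one pierced out-wall. So the pierced cells form a path from source to sink, possibly together with directed cycles.

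Fix a pierced cell $\sigma$, and let $\tau$ be a pierced cell or wall. Consider the nonzero covectors $Y$ of $\N$ with $Y\le0$ on $\sigma$ and $Y\ge0$ on $\tau$. Each is negative somewhere on the base $\sigma$. None has $Y_f=0$, since orthogonality would give $Y_h=-$ from $\sigma$ and $Y_h=+$ from $\tau$. If two had opposite signs at $f$, elimination would produce one with $Y_f=0$. Hence all have the same sign at $f$.

Apply this to the wall between two consecutive pierced cells $\sigma',\sigma''$ different from $\sigma$. It gives $W^{\sigma\sigma'}_f=W^{\sigma\sigma''}_f$. This sign is $-$ at the successor of $\sigma$ and $+$ at its predecessor. So $\sigma$ lies on no pierced cycle, and the sign is $-$ at all later cells. Finally, take $\tau=\sigma'$ and compare $W^{\sigma\sigma'}$ with $W^{uv}$.
\end{proof}

\begin{lemma}\label{shadow}
Let $\sigma=\{e_1,\ldots,e_d\}$ be a cell and $h=[e_1,\ldots,e_d]$. Then $h$ pierces $\sigma$ and $\sigma\backslash e_d$.

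(a) The vector $X$ witnessing a cell or wall of $\Pi(h)$ has $X_f=-$ if the cell or wall comes before $\sigma$, and $X_f=+$ if it comes after $\sigma$.

(b) Let $v$ be a node and $Y$ a covector of $\N$ with $Y\geq 0$ on $v$. If $v$ contains a cell before $\sigma$ and $Y_f=-$, or if $v$ contains a cell after $\sigma$ and $Y_f=+$, then $Y_h=+$.
\end{lemma}

\begin{proof}
The set $\sigma\backslash e_d$ is a base of $\Q$. Its fundamental cocircuits, each signed to be nonnegative on it, are all positive at $h$. So it is pierced, and so is $\sigma$.

For (a), choose a cell $\sigma'\ne\sigma$ of $\Pi(h)$ containing the given cell or wall, and let $W=W^{\sigma'\sigma}$. Then $W\le0$ on $\sigma'$ and $W_h=+$, so orthogonality forces $X_f=W_f$. Proposition \ref{path} gives the sign of $W_f$. Part (b) follows from (a) by orthogonality.
\end{proof}

The following is \cite[Proposition 4.1]{Mor}, in a form that allows $s$ and $t$ to be adjacent.

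\begin{proposition}\label{facet}
Suppose that $s\cap t\ne\emptyset$. Then $s$ and $t$ lie on a common facet, which is a program of rank $d$ with at most $n-1$ constraints. If this program has $p$ independent monotone paths from source to sink, then $K_f$ has $p+1$.
\end{proposition}

\begin{proof}
The face with zero set $s\cap t$ is proper, so it lies in a facet. Let $F\subseteq s\cap t$ be the zero set of that facet. The program $\M/F$ satisfies our assumptions, and its digraph is induced on the nodes containing $F$.

Take $e\in F$ and $h=[e^-,\ldots]$. By Lemma \ref{level} and (\ref{pierce}), $h$ pierces no subset of $s\cap t$, and no subset of a node $v\ne s,t$ that contains $e$. The walk in $K_f$ given by $\Pi(h)$ therefore does not use an arc from $s$ to $t$, and its intermediate nodes are off the facet. It contains the additional path.
\end{proof}

\section{Four nodes do not separate}\label{four}

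In this section $d\ge5$. We suppose that $S=\{v^1,v^2,v^3,v^4\}$ is a set of nodes, not containing $s$ or $t$, that meets every monotone path from $s$ to $t$. We will reach a contradiction.

Let $A$ be the set of nodes reachable from $s$ by monotone paths avoiding $S$, and let $B$ be the set of nodes in neither $A$ nor $S$. Then $s\in A$, $t\in B$, and no arc goes from $A$ to $B$. We say that a cell is in $A$, $B$ or $S$ if its node is. For each $i$, use Lemma \ref{level} to fix a tope $Y^i$ of $\Q$ that is positive on $v^i$, and put $E_i=Y^i_+$. By (\ref{pierce}),
\begin{equation}\label{first}
\mbox{if $h=[e,\ldots]$ pierces a cell in $v^i$, then $e\in E_i$.}
\end{equation}

\subsection{The cut}

Let $\A$ be the complex of acyclic sets of $\Q$. Let $Z$ be the set of walls with exactly one of their two cells in $A$. Walls are independent in $\Q$, so they are faces of $\A$ of dimension $d-2$. The chain $Z$ is the sum of the boundaries of the cells in $A$, so it is a cycle. For an extension $h$ and a $(d-2)$-chain $z$ of $\A$, let $c_h(z)$ be the parity of the number of faces of $z$ that $h$ pierces.

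\begin{lemma}\label{degree}
The cycle $Z$ is not a boundary in $\A$. If $z$ is a $(d-2)$-cycle of $\A$ and $c_h(z)=0$ for some $h$, then $z$ is a boundary in $\A$.
\end{lemma}

\begin{proof}
A circuit supported in an acyclic set has entries of both signs. By Lemma \ref{segment}, an acyclic $d$-set has zero or two pierced $(d-1)$-subsets. So $c_h$ vanishes on boundaries. The path $\Pi(h)$ starts in $A$ and ends outside $A$, so $c_h(Z)=1$. By (O4), the class of $Z$ is the only nonzero class in $H_{d-2}(\A)$.
\end{proof}

A wall of $Z$ with a cell in $S$ is contained in some $E_i$. Every other wall of $Z$ is an arc from a cell in $B$ to a cell in $A$, and we call it a {\it reverse wall}. The {\it pattern} of a node $b\notin S$ is
\[
\beta(b)=\{i: v^i\prec b\}.
\]
The pattern of a reverse wall is the pattern of the node containing its tail.

\begin{lemma}\label{types}
Let $\nu$ be a reverse wall with pattern $\beta$. If $h$ pierces $\nu$, then there are $p\in\beta$ and $q\notin\beta$ with $v^p\prec v^q$ such that $\Pi(h)$ has a cell in $v^p$ before $\nu$ and a cell in $v^q$ after $\nu$. Each element of $\nu$ lies in $E_p\cap E_q$ for some $p\in\beta$ and $q\notin\beta$.
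\end{lemma}

\begin{proof}
The path $\Pi(h)$ passes from $A$ to $B$ before $\nu$, and again after $\nu$. Each time it meets $S$. Proposition \ref{path} gives the order relations. For $e\in\nu$, order the tail of $\nu$ with $e$ first and the element outside $\nu$ last. Then apply Lemma \ref{shadow} and (\ref{first}).
\end{proof}

Thus a reverse wall is contained in some $E_i$ unless its pattern has exactly two elements. Call a two-element set $\beta\subseteq\{1,2,3,4\}$ {\it straight} if $v^i\prec v^j$ for all $i\in\beta$ and $j\notin\beta$, and {\it twisted} otherwise. At most one set is straight: given two, an index lying only in the first and an index lying only in the second would be ordered both ways. We number the nodes so that the straight set, if there is one, is $\{1,2\}$.

\subsection{Twisted patterns}

\begin{proposition}\label{twisted}
Let $\beta$ be twisted. There are a set $T$ of reverse walls with pattern $\beta$ and a chain $T'$ in $2^{E_1}\cup\cdots\cup2^{E_4}$ such that $T+T'$ is a boundary in $\A$. Every reverse wall with pattern $\beta$ that is not in $T$ is contained in some $E_i$.
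\end{proposition}

\begin{proof}
Write $\beta=\{i,i'\}$ and its complement as $\{j,j'\}$, with $v^j\prec v^i$. For a wall with pattern $\beta$, the pair $(p,q)$ of Lemma \ref{types} is one of
\begin{equation}\label{three}
(i,j'),\qquad (i',j'),\qquad (i',j).
\end{equation}
Let $T$ consist of the reverse walls with pattern $\beta$ that are contained in neither $E_{i'}$ nor $E_{j'}$.

We first show that $\partial T$ lies in $2^{E_{i'}}\cup2^{E_{j'}}$. Suppose that $\nu\in T$ has a ridge $\rho$ with elements $a\notin E_{i'}$ and $a'\notin E_{j'}$. Let $\sigma$ be the tail of $\nu$. Define $h$ by listing $a$, then the rest of $\rho$, then the element of $\nu\backslash\rho$, then the element of $\sigma\backslash\nu$. Define $h'$ in the same way, starting with $a'$. Both pierce $\nu$. By (\ref{first}) and (\ref{three}), the pair for $h$ is $(i,j')$ and the pair for $h'$ is $(i',j)$.

Let $W=W^{v^jv^i}$. Lemma \ref{shadow}(b), applied to $W$ and to $-W$, gives $W_h=+$ and $W_{h'}=-$. The two lists end in the same way, so $W$ does not vanish on $\rho$. Hence it takes both signs on $\rho$, and $\rho$ is contained in neither $v^i$ nor $v^j$. Nor is it contained in $v^{i'}\subseteq E_{i'}$ or $v^{j'}\subseteq E_{j'}$. So no node of $S$ contains $\rho$.

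Now let $u$ be any node containing $\rho$. For each $l$, the covector $W^{uv^l}$ is nonnegative on $v^l$, and is nonpositive and not identically zero on $\rho$. It is therefore negative at both $h$ and $h'$. Lemma \ref{shadow}(b) for $h$ gives $v^i\prec u\prec v^{j'}$, and for $h'$ it gives $v^{i'}\prec u\prec v^j$. Thus $u$ has pattern $\beta$. It follows that every wall of $Z$ containing $\rho$ belongs to $T$. The coefficient of $\rho$ in $\partial T$ is then its coefficient in $\partial Z$, which is zero.

A union of two simplices has no homology in positive dimensions. So there is a chain $T'$ in $2^{E_{i'}}\cup2^{E_{j'}}$ with $\partial T'=\partial T$.

It remains to find an extension that pierces no face of $T+T'$. Choose cocircuits $U$ and $U'$ of $\Q$ conforming to $Y^{i'}$ and $Y^{j'}$, with $U'\ne\pm U$. This is possible because $\Q$ has rank at least 2. Choose $e,e'$ with $U_e\ne0=U'_e$ and $U'_{e'}\ne0=U_{e'}$. Take an extension $h$ beginning with $e$ and $e'$, signed so that $U_h=U'_h=-$. By orthogonality, $h$ pierces no subset of $E_{i'}$ or of $E_{j'}$. So it pierces no face of $T'$, and no cell in $v^{i'}$ or $v^{j'}$. By (\ref{three}) it pierces no wall of $T$. Lemma \ref{degree} finishes the proof.
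\end{proof}

\subsection{The straight pattern}

A reverse wall with the straight pattern need not lie in any $E_i$. The next lemma will place it in the positive part of a tope between $Y^1$ and $Y^2$. In the realizable case, its proof takes place in the triangle spanned by $f$ and two rays of the wall.

\begin{lemma}\label{slice}
Suppose that $\{1,2\}$ is straight, and let $\nu$ be a reverse wall with this pattern. Let $a_1,a_2\in\nu$ with $a_1\notin E_2$ and $a_2\notin E_1$. Then every tope of $\Q$ that is positive on $E_1\cap E_2$ is positive at $a_1$ or at $a_2$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the tail of $\nu$, and let $b$ be its node. Extend $\N$ by $h_1=[a_1,\ldots]$ and then by $h_2=[a_2,\ldots]$, each given by an ordering of $\sigma$. Every circuit containing $f$, $h_1$ or $h_2$ has $d+1$ elements. Say that $\tau\subseteq[n]$ is {\it met} if there is a vector $X$ with $X_+=\tau$ and $X_-=\{f,h_1,h_2\}$. The support of such a vector is spanning, so composition with circuits shows that supersets of met sets are met.

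It suffices to find a met ridge contained in $E_1\cap E_2$. A tope $Y$ of $\Q$ positive on this ridge has $Y_{h_1}=+$ or $Y_{h_2}=+$, by orthogonality, and $Y_{h_l}=Y_{a_l}$. Assume that there is no such ridge.

\medskip\noindent{\it Step 1: a connected graph.}
The cell $\sigma$ is met. No cell in $v^3$ is met: the covector $W^{bv^3}$ is nonnegative on $v^3$ and negative at $f$, $h_1$ and $h_2$. The same holds for $v^4$.

Let $D$ be the set of cells in $B$ from which $\sigma$ can be reached by a monotone path through cells of $B$ and met walls. This includes $\sigma$. The tail of a met in-wall of a cell of $D$ is not in $A$, so it is in $D$, in $v^1$ or in $v^2$. Form a multigraph $G$ with vertex set $D\cup\{v^1,v^2\}$ and one edge for each of these in-walls.

By Lemma \ref{shadow}(a) and composition with a circuit, the walls of $\Pi(h_1)$ and $\Pi(h_2)$ before $\sigma$ are met. On $\Pi(h_1)$, the last cell before $\sigma$ that is not in $B$ is in $v^1$ or $v^2$. By (\ref{first}) it is in $v^1$. For $\Pi(h_2)$ the corresponding cell is in $v^2$. Hence $G$ is connected.

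\medskip\noindent{\it Step 2: counting its cycles.}
Let $\sigma'\in D$. The vectors supported in $\sigma'\cup\{f,h_1,h_2\}$ are the covectors of a uniform oriented matroid of rank 3. The vector $X$ showing that $\sigma'$ is met is a tope of it. Denote this polygon by $\Omega(\sigma')$. Its sides that belong to $\sigma'$ correspond to the met walls of $\sigma'$, and the corners between two such sides correspond to the met ridges.

The tope $C^{\sigma'}\circ X$ differs from $X$ because $\sigma'$ is not the source, and it differs from $-X$ at $f$. By (\ref{out}) and (O3), the met in-walls of $\sigma'$ form a nonempty proper arc of $\Omega(\sigma')$. So their number is one more than the number of met ridges lying in two in-walls of $\sigma'$.

A ridge lies in two in-walls of $\sigma'$ exactly when $\sigma'$ is the sink among the cells containing it. Let $\R$ be the set of met ridges whose sink is in $D$. Then $G$ has $|D|+|\R|$ edges and $|D|+2$ vertices. Its cycle space has dimension $|\R|-1$.

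\medskip\noindent{\it Step 3: each ridge of $\R$ gives a cycle.}
Let $\rho\in\R$. The cells containing $\rho$ form two monotone paths from a source $\sigma_0$ to the sink, and all walls of these paths are met. Take the final segment of each path that begins at its last cell outside $B$, or the whole path if there is no such cell. These segments are paths in $G$. We claim that they begin at the same vertex of $G$.

If they began at $v^1$ and $v^2$, we would have $\rho\subseteq E_1\cap E_2$. The remaining possibility is that one begins at $v^j$, with $j\in\{1,2\}$, and the other begins at $\sigma_0$, which lies in a node $b_0\in B$. In that case $\rho\subseteq v^j$. The circuit $C^{\sigma_0}$ is positive on $\sigma_0\backslash\rho$, so orthogonality gives
\begin{equation}\label{below}
b_0\prec v\quad\mbox{for every node $v\neq b_0$ containing $\rho$.}
\end{equation}
Let $e\in\rho$. Define $h$ by listing $e$, then the rest of $\rho$, then the rest of $\sigma_0$. The path $\Pi(h)$ has a cell in some $v^i$ before $\sigma_0$. Then $e\in E_i$ and $v^i\prec b_0$. By (\ref{below}), $\rho\not\subseteq v^i$, and in particular $i\ne j$. The covector $W^{v^jv^i}$ is nonpositive and not identically zero on $\rho$, so it is negative at $h$. Lemma \ref{shadow}(b) now gives $v^i\prec v^j$. Since $\{1,2\}$ is straight, $\{i,j\}=\{1,2\}$. Thus $e\in E_1\cap E_2$ for every $e\in\rho$, again contrary to our assumption.

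This proves the claim, and the two segments form a cycle $z_\rho$ of $G$. If a cell $\sigma'\in D$ is on $z_\rho$, then both of its walls through $\rho$ are edges of $z_\rho$.

\medskip\noindent{\it Step 4: the cycles are independent.}
Suppose that $\sum_{\rho\in\R'}z_\rho=0$ for a nonempty set $\R'\subseteq\R$. Let $D'$ be the set of cells of $D$ on these cycles, and let $\sigma'\in D'$ lie on $z_\rho$ with $\rho\in\R'$. Each of the two edges of $z_\rho$ at $\sigma'$ must belong to a second cycle $z_{\rho'}$ with $\rho'\in\R'$. The ridge $\rho'$ is necessarily the other corner of the corresponding side of $\Omega(\sigma')$. Continuing around the polygon, we find that every side of $\Omega(\sigma')$ is a wall lying on one of these cycles.

In particular, every met out-wall of $\sigma'$ leads to a cell of $D'$. By the definition of $D$, it follows that $\sigma\in D'$. But $\Omega(\sigma)$ has a side that is not a wall. Composing the circuits supplied by (O1) for $h_1$ and $h_2$ shows that $f$ is a side.

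So the $|\R|$ cycles $z_\rho$ are independent, which contradicts Step 2.
\end{proof}

Fix a gallery $Y^1=R^0,R^1,\ldots,R^m=Y^2$ in $\Q$. For an element $e$, the set $I_e=\{p:R^p_e=+\}$ is an interval of indices.

\begin{proposition}\label{straight}
If $\{1,2\}$ is straight, then every reverse wall $\nu$ with this pattern is contained in some $R^p_+$.
\end{proposition}

\begin{proof}
By Lemma \ref{types}, $\nu\subseteq E_1\cup E_2$. It suffices to show that the intervals $I_e$, $e\in\nu$, meet in pairs. This is clear for two elements of the same $E_i$. Otherwise we have $a_1\in E_1\backslash E_2$ and $a_2\in E_2\backslash E_1$, so $I_{a_1}$ is an initial segment and $I_{a_2}$ is a final segment. Every $R^p$ is positive on $E_1\cap E_2$, so by Lemma \ref{slice} the two segments cover the gallery. If they were disjoint, $a_1$ and $a_2$ would change sign at the same step and would be parallel in $\Q$. This is impossible because $\nu$ is independent.
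\end{proof}

\subsection{The contradiction}

Define the following subcomplexes of $\A$:
\[
\Gamma_0=\bigcup_{p=0}^m 2^{R^p_+},\qquad \Gamma=\Gamma_0\cup2^{E_3}\cup2^{E_4}.
\]
Note that $\Gamma$ contains all four simplices $2^{E_i}$.

\begin{lemma}\label{leray}
$H_q(\Gamma)=0$ for all $q\ge3$.
\end{lemma}

\begin{proof}
For $J\subseteq[n]$, the subcomplex of $\Gamma_0$ induced on $J$ is the union of the simplices on the sets $R^p_+\cap J$. Because each $I_e$ is an interval, the $p$-th simplex meets the union of the earlier ones in the simplex on $R^{p-1}_+\cap R^p_+\cap J$, which may have no vertices. By the Mayer--Vietoris sequence, every induced subcomplex of $\Gamma_0$ has $H_q=0$ for $q\ge1$.

Suppose that all induced subcomplexes of a complex $\Gamma'$ have $H_q=0$ for $q\ge l\geq 1$. Then all induced subcomplexes of $\Gamma'\cup2^E$ have $H_q=0$ for $q\ge l+1$. This again follows from the Mayer--Vietoris sequence, since $\Gamma'\cap 2^E$ is an induced subcomplex of $\Gamma'$. Apply this with $E_3$ and then with $E_4$.
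\end{proof}

\begin{proposition}\label{nosep}
If $d\ge5$, no four nodes other than $s$ and $t$ meet every monotone path from $s$ to $t$.
\end{proposition}

\begin{proof}
Suppose that $S$ does. Add to $Z$ the boundary $T+T'$ of Proposition \ref{twisted} for each twisted pattern. The sets $T$ for different patterns are disjoint subsets of $Z$. Each face of the resulting cycle is contained in some $E_i$ or is a reverse wall with the straight pattern. By Proposition \ref{straight}, the cycle lies in $\Gamma$. Its dimension is $d-2\ge3$, so it is a boundary by Lemma \ref{leray}. Hence $Z$ is a boundary in $\A$, contrary to Lemma \ref{degree}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}\quad
We use induction on $d$. The cases $d\le2$ are immediate, and $d=3,4$ are \cite[Theorem 5.1]{Mor}. Let $d\ge5$. If $s$ and $t$ are adjacent, then $s\cap t\ne\emptyset$, and Proposition \ref{facet} gives $1+\min(d-1,5)\ge5$ independent paths.

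Suppose that $s$ and $t$ are not adjacent and that there are fewer than five independent paths. By Menger's theorem, some set of at most four nodes other than $s$ and $t$ meets all monotone paths from $s$ to $t$. There are at least $d+1\ge6$ nodes, so we may enlarge the set to exactly four. This contradicts Proposition \ref{nosep}.
\hfill\rule{2mm}{3mm}

\section{Programs with few constraints}\label{few}

\begin{corollary}
An oriented matroid program of rank $d+1$ on $n+2$ elements has at least
\[
\min\bigl(d,\;5+\max(0,\,2d-n)\bigr)
\]
independent monotone paths from source to sink. In particular, it has the Holt-Klee property if $n\le d+5$.
\end{corollary}

\begin{proof}
If $n\ge2d$ or $d\le5$, this is Theorem \ref{main}. Otherwise $s$ and $t$ intersect, since each has at least $d$ elements. Proposition \ref{facet} and induction on $d$ give at least
\[
1+\min\bigl(d-1,\;5+2(d-1)-(n-1)\bigr)=\min(d,\;5+2d-n)
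\]
paths.
\end{proof}

\section{P-cubes}\label{cubes}

A {\it P-oriented matroid} \cite{Todd} has rank $d$ and ground set $[2d]$, and each of its circuits $X$ satisfies $X_i=X_{d+i}\ne0$ for some $i$. Let $\N$ be an extension of it by an element $f$ in general position. Take as nodes the $2^d$ sets that contain one element from each pair $\{i,d+i\}$, and orient the edges by the rule of Section 3. The result is an orientation of the $d$-cube with a unique source and a unique sink on every face \cite{Todd,KM}. We call it a {\it P-cube}. Morris proved the Holt-Klee property for P-cubes with $d\le4$ \cite[Section 7]{Mor}.

\begin{theorem}
A P-cube of dimension $d$ has $\min(d,5)$ independent monotone paths from source to sink.
\end{theorem}

\begin{proof}
Apart from the passage to a facet, the proof of Theorem \ref{main} for $d\geq5$ uses $\M$ only through Lemmas \ref{sep} and \ref{cells}. Take the cells to be the nodes themselves. They contain no circuit, so they are bases. This gives Lemmas \ref{sep}(a) and \ref{cells}(a), and Lemma \ref{cells}(c) is the unique sink property just quoted.

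For Lemma \ref{sep}(b), let $u,v$ be distinct nodes. A circuit $X$ supported in $u\cup v$ that is nonpositive on $u\backslash v$ and nonnegative on $v\backslash u$ would have $X_iX_{d+i}\le0$ for every $i$. So there is no such circuit. By the Farkas lemma \cite[Section 3.4]{OM}, some covector is negative on $u\backslash v$, zero on $u\cap v$ and positive on $v\backslash u$. We make it nonzero at $f$ as before.

Finally, a facet of a P-cube is the P-cube obtained by contracting an element and deleting its partner. So Proposition \ref{facet} and the induction apply unchanged.
\end{proof}

\section{Rank 7 oriented matroid programs}\label{open}

For $d=6$, Theorem \ref{main} gives five independent paths, and we do not know whether there are always six. Lemmas \ref{degree} and \ref{types} hold for a separating set of any size. The step that does not extend to five nodes is Proposition \ref{twisted}. There we filled the boundary of $T$ inside two of the sets $E_i$, and used the fact that two such sets are always missed by a lexicographic extension. With five nodes, ordered transitively by $\prec$, the boundary of the corresponding chain may involve three or more of the sets, and we have no extension that misses them all. The question of Fukuda, Moriyama and Okamoto remains open for $d\ge6$ and $n\ge d+6$.

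\end{document}
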